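\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\title[Intrinsic interior estimates]{Intrinsic interior curvature estimates for hypersurfaces in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an interior curvature estimate for graphs in $\R^{n+1}$, $n\ge2$, which depends only on the intrinsic curvature tensor. It needs no bound on the height or the gradient and no sign of the scalar curvature. The curvature tensor is assumed to be Dini continuous and to make the Gauss equation elliptic, and both assumptions are sharp. For immersed, embedded and properly embedded hypersurfaces we find the optimal dependence of the estimate on the total mean curvature.
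\end{abstract}
\maketitle

\section{Introduction}

The metric of a hypersurface $(M^n,g)\subset\R^{n+1}$ determines the products $\kappa_i\kappa_j$, $i\neq j$, of its principal curvatures, but this leaves room for one of them to be very large. Excluding this possibility is a main step in the Weyl problem, and Heinz \cite{H} showed that for positively curved surfaces it can be done locally. Guan and Qiu \cite[Theorem 1]{GQ} carried his estimate to all dimensions. They bound the curvature of a graph with scalar curvature $R_g>0$ in terms of $\inf R_g$, $\|g\|_{C^4}$ and the $C^1$ norm of the graph. It is natural to ask how much of this information is needed. We show that the $C^1$ norm can be dropped, and we find the sharp form of the other two hypotheses.

All hypersurfaces below are smooth, two-sided and without boundary, and $n\ge2$. Let $\Rm$ be the curvature operator of $g$. Its eigenvalues are $\kappa_i\kappa_j$, $i<j$. We assume that for some $\lambda>0$, at every point and counting multiplicity,
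\begin{equation}\label{ell}
\Rm\text{ has one eigenvalue}\ \ge\lambda\quad\text{or two eigenvalues}\ \le-\lambda .
\end{equation}
We also assume that
\begin{equation}\label{mod}
|\Rm|\le\Lambda,\qquad |\tau^{-1}\Rm(q')\tau-\Rm(q)|\le\omega(\ell)
\end{equation}
whenever $\tau$ is the parallel transport along a curve of length $\ell$ from $q$ to $q'$. Here $\omega$ is a concave modulus of continuity with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}t\,dt<\infty .
\end{equation}
A positive lower bound for $R_g$ implies \eqref{ell}. Bounds for $g^{-1}$ and $\|g\|_{C^{2,\alpha}}$ in any one coordinate system imply \eqref{mod} and \eqref{dini}.

\begin{theorem}\label{thm1}
Let $M$ be a graph over a ball $D_r\subset\R^n$ which satisfies \eqref{ell}--\eqref{dini}. Then
\[
\sup_{D_{r/2}}|\kappa_i|\le C(n,r,\lambda,\Lambda,\omega),\qquad i=1,\dots,n.
\]
\end{theorem}

The next theorem removes the assumption that $M$ is a graph. We write $|h|=\max_i|\kappa_i|$, and we denote by $B_r(p)$ the intrinsic ball and by $|B_r(p)|$ its volume.

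\begin{theorem}\label{thm2}
Let $X:M^n\to\R^{n+1}$ be an isometric immersion which satisfies \eqref{ell}--\eqref{dini}, let $B_1(p)\Subset M$, and put $\mathcal T=\int_{B_1(p)}|h|\,dV$. There is $C=C(n,\lambda,\Lambda,\omega)$ such that
\begin{enumerate}
\item[(a)] $|h(p)|\le Ce^{C\mathcal T}/|B_1(p)|$;
\item[(b)] $|h(p)|\le C\mathcal T/|B_1(p)|$ if $X$ is injective;
\item[(c)] $|h(p)|\le C/|B_1(p)|$ if $X$ is injective and is proper over the open unit ball of $\R^{n+1}$ centered at $X(p)$.
\end{enumerate}
\end{theorem}

Proper means here that compact subsets of the ball have compact preimages. Thus (c) is a purely intrinsic estimate, and it applies for instance to boundaries of convex bodies. The mean curvature $H$ satisfies $\big||H|-|h|\big|\le(n-1)\sqrt\Lambda$, so $\mathcal T$ differs from $\int_{B_1(p)}|H|\,dV$ by a bounded amount.

If \eqref{ell} fails at a point for every $\lambda>0$, then $\Rm$ is there the curvature operator of $\Sigma_{\mathcal K}\times\R^{n-2}$, where $\Sigma_{\mathcal K}$ is a surface of constant curvature $\mathcal K\le0$. So part (a) of the following theorem covers every curvature operator that we have excluded.

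\begin{theorem}\label{thm3}
The following hold in every dimension $n\ge2$.
\begin{enumerate}
\item[(a)] For each $\mathcal K\le0$ there is a sequence of graphs over a fixed ball, bounded in $C^1$ and locally isometric to $\Sigma_{\mathcal K}\times\R^{n-2}$, with $|h|\to\infty$ at the center.
\item[(b)] If $\omega$ violates \eqref{dini}, there is a sequence of graphs over a fixed ball, bounded in $C^1$ and satisfying \eqref{ell} and \eqref{mod} with fixed $\lambda,\Lambda$, with $|h|\to\infty$ at the center.
\item[(c)] There are three families of hypersurfaces as in Theorem \ref{thm2}(a), (b), (c) respectively, with fixed $\lambda,\Lambda,\omega$, such that $|h(p)|\asymp1/\epsilon$ as $\epsilon\to0$. In the first, $|B_1(p)|\asymp1$ and $\mathcal T\le C\log(1/\epsilon)$. In the second, $|B_1(p)|\asymp1$ and $\mathcal T\asymp1/\epsilon$. In the third, $|B_1(p)|\asymp\epsilon$.
\end{enumerate}
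\end{theorem}

\medskip

Most of the work after \cite{GQ} concerns the equations $\sigma_2(\kappa)=f>0$ and $\sigma_2(D^2u)=f>0$. For the first, interior estimates were proved by Qiu \cite{Q} when $n=3$, by Fan--Shankar \cite{FS} when $n=4$ (given a modulus of continuity of the gradient), and by Liang \cite{Lia} for semiconvex graphs with Lipschitz $f$. For the second, all dimensions were settled by Li--Wu \cite{LW} for constant $f$ and by Chen--Zhou--Zhu \cite{CZZ} for H\"older $f$. Qiu--Yan \cite{QY} then treated $\sigma_2(\kappa)=1$ in all dimensions, and they indicate an extension to smooth $f(X,\nu)$. These curvature estimates require no continuity of the full curvature tensor, so our theorems do not contain them. On the other hand, they all need positive scalar curvature and a $C^1$ bound for the graph.

More was known for surfaces. Heinz's method bounds the curvature in terms of the metric and the total mean curvature. It was extended to $C^{2,\alpha}$ metrics by Schulz \cite{S} and to metrics with Dini continuous second derivatives by Lu \cite{Lu}. Labourie \cite{La} proved that elliptic immersions of smoothly converging metrics on a surface can degenerate only by wrapping around a geodesic. Theorem \ref{thm2}(a) and Lemma \ref{tube} below are quantitative counterparts of these results in all dimensions. Condition \eqref{ell} is a uniform version of Tanaka's ellipticity condition \cite{T} that two principal curvatures have the same sign. It allows, for example, $\kappa=(L,-1/L,-1/L)$ with $L\to\infty$, where $R_g\to-4$.

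Our proof uses the whole Gauss equation instead of its trace. A partial Legendre transform turns it into an overdetermined linear system. A radius of curvature comparable to $1/|h|$ then solves one elliptic equation in double divergence form. This gives a Harnack inequality for $|h|$ in the metric induced by $(X,\nu)$, with no extrinsic hypothesis. It follows that a region of large curvature is a thin tube or a tight scroll, and we continue this region until the global hypothesis is contradicted. The constants come from a compactness argument and are not explicit.

Several tools are borrowed. The partial Legendre transform is classical in two dimensions; see \cite{S} and Liu's proof \cite{Liu} of Heinz's estimate. The map $(X,\nu)$ is used in \cite{La,Q}. Case 2 of Proposition \ref{cont} rests on Lewy's transformation for $\det D^2u=1$; a related parallel hypersurface transformation is used in \cite{Lia}.

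\medskip

Section 2 contains the linear estimates, two algebraic lemmas and the Legendre transform. In Section 3 we prove the Harnack inequality and Theorem \ref{thm2}(a). The rest of Theorem \ref{thm2} and Theorem \ref{thm1} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Preliminaries}

In Sections 2--4 we assume \eqref{ell}--\eqref{dini}. After adding $t$ to $\omega(t)$ we may assume $\omega(t)\ge t$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,\lambda,\Lambda,\omega$. Norms of linear maps are operator norms, $D_r$ is the ball of radius $r$ about $0$ in $\R^n$, and $g_0$ is the Euclidean metric.

We need two facts about a symmetric matrix $(a^{\alpha\beta})$ with eigenvalues in $[1/L,L]$ and modulus of continuity $L\omega$. The first is the Schauder estimate for Dini data; see \cite[Theorem 1.6 and its proof]{DK}.

\begin{lemma}\label{schauder}
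Suppose $a^{\alpha\beta}v_{\alpha\beta}=f$ in $D_1$, where $\|v\|_{C^2(D_1)}\le L$ and $f$ has modulus of continuity $L\omega$. Then $D^2v$ has a modulus of continuity in $D_{1/2}$ depending only on $n,L,\omega$.
\end{lemma}

The second is the Harnack inequality for adjoint solutions, which goes back to Mamedov \cite{M}; see also \cite{DEK}. We include a short proof of the form we use.

\begin{lemma}\label{harnack}
Suppose $\rho>0$ is continuous and solves $\partial_\alpha\partial_\beta(a^{\alpha\beta}\rho)+a^0\rho=0$ in $D_r$ in the sense of distributions, with $|a^0|\le L$. Then $C^{-1}\rho(0)\le\rho\le C\rho(0)$ in $D_{r'}$, where $r'\in(0,r)$ and $C$ depend only on $n,r,L,\omega$.
\end{lemma}

\begin{proof}
For $z\in D_{r/2}$ and small $t$, let $m(z,t)$ be the mean of $\rho$ over the ellipsoid $z+a(z)^{1/2}D_t$. Make the affine change of variables which takes this ellipsoid to $D_t$. The Newtonian potential $\varphi$ of $1_{D_t}/|D_t|-1_{D_{t/2}}/|D_{t/2}|$ vanishes outside $D_t$, is $C^{1,1}$, and satisfies $t^{-2}|\varphi|+|D^2\varphi|\le Ct^{-n}$. Testing the equation with $\varphi$ gives
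\[
|m(z,t)-m(z,t/2)|\le C\omega(t)\,m(z,t).
\]
By \eqref{dini} we can choose a small $t_0$ with $C\sum_{k\ge0}\omega(2^{-k}t_0)\le\frac12$. Iteration gives $\frac12m(z,t)\le\rho(z)\le2m(z,t)$ for $t\le t_0$. If $|z-z'|\le ct_0$, the ellipsoid of size $ct_0$ at $z'$ lies in the ellipsoid of size $t_0$ at $z$. Hence $\rho(z')\le C\rho(z)$.
\end{proof}

Let $\nu$ be the unit normal and $h=d\nu$ the shape operator, so that $\Rm=\wedge^2h$. We always order eigenvalues by $|\kappa_1|\ge\dots\ge|\kappa_n|$, and $e_1,\dots,e_n$ are corresponding orthonormal eigenvectors.

\begin{lemma}\label{alg}
We have $\kappa_1^2\ge\lambda$, and $|\kappa_j|\le\min\{\sqrt\Lambda,\Lambda/|\kappa_1|\}$ for $j\ge2$. Among the numbers $\kappa_1\kappa_j$, $j\ge2$, one is at least $\lambda$ or two are at most $-\lambda$.
\end{lemma}

\begin{proof}
The inequalities are immediate. So is the last assertion if the eigenvalues in \eqref{ell} are of the form $\kappa_1\kappa_j$. Otherwise $|\kappa_2\kappa_3|\ge\lambda$. Then $\kappa_1\kappa_2$ and $\kappa_1\kappa_3$ have absolute value at least $\lambda$, and either one is positive or both are negative.
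\end{proof}

\begin{lemma}\label{limits}
Let $V$ be a Euclidean $n$-space and let $\Rm_0$ be a symmetric operator on $\wedge^2V$ satisfying \eqref{ell}. Consider sequences of symmetric operators $h_k$ on $V$ with $\wedge^2h_k\to\Rm_0$.
\begin{enumerate}
\item[(a)] If $\Rm_0$ has rank at least two, then at most three $n$-planes in $V\times V$ occur as limits of the graphs of such sequences.
\item[(b)] If $\Rm_0$ has rank one, write its nonzero eigenvalue as $b^2$ with $b>0$. Then $\kappa_1\kappa_2\to b^2$, $\kappa_1\kappa_j\to0$ for $j\ge3$, and $\liminf|\tr h_k|\ge2b$. If moreover $\tr h_k>0$, then $\kappa_1>0$ and $h_k\ge-b/2$ for large $k$, and
\[
\tr(b+h_k)^{-1}\to(n-1)/b .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pass to a subsequence along which the eigenvectors converge. If $|\kappa_1|\to\infty$, then $\kappa_j\to0$ for $j\ge2$, and the graphs converge to $e_1^\perp\times\R e_1$. The range of $\Rm_0$ is then $e_1\wedge V'$ with $V'\subset e_1^\perp$ and $\dim V'\ge2$. So $\R e_1$ is the set of $v$ such that $v\wedge\xi=0$ for all $\xi$ in this range, and the limit is determined by $\Rm_0$.

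If instead $h_k\to h$, then $\wedge^2h=\Rm_0$ and $h$ has rank at least three. The Beez--Killing argument shows that $h$ is determined up to sign. Indeed, the range of $\Rm_0$ is $\wedge^2(\operatorname{range}h)$, so a second solution $h'$ has the same range as $h$. On this range $\wedge^2(h^{-1}h')$ is the identity. Thus $h^{-1}h'$ preserves every $2$-plane, hence every line, and it equals $\pm1$.

(b) The eigenvalue of $\wedge^2h_k$ of largest absolute value is $\kappa_1\kappa_2$. It tends to $b^2$, and the others tend to $0$. In particular $\kappa_j^2\le|\kappa_1\kappa_j|\to0$ for $j\ge3$. Also $|\kappa_1+\kappa_2|\ge2\sqrt{\kappa_1\kappa_2}$. If $\tr h_k>0$, then $\kappa_1,\kappa_2>0$ for large $k$, and
\[
\frac1{b+\kappa_1}+\frac1{b+\kappa_2}-\frac1b=\frac{b^2-\kappa_1\kappa_2}{b(b+\kappa_1)(b+\kappa_2)}\to0.\qedhere
\]
\end{proof}

\medskip

The immersion $(X,\nu):M\to\R^{2n+2}$ induces the metric
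\[
\hat g(v,v)=|v|^2+|hv|^2 .
\]
We denote its balls by $\hat B_r(q)$, so that $\hat B_r(q)\subset B_r(q)$. Its tangent plane is $\Pi(q)=\{(v,hv):v\in T_qM\}$. We identify a plane with the orthogonal projection onto it. By Lemma \ref{alg},
\begin{equation}\label{vol}
|h|\,dV\le d\hat V\le C|h|\,dV .
\end{equation}
Set $h\nu=0$, so that $\Rm$ acts on the fixed space $\wedge^2\R^{n+1}$. Parallel transport along a curve, extended by $\nu\mapsto\nu$, is a path of rotations of $\R^{n+1}$ with speed $|\dot\nu|$. So if $q$ and $q'$ are joined by a curve of $\hat g$-length $\ell$, then
\begin{equation}\label{modhat}
|\Rm(q)-\Rm(q')|\le\omega(\ell)+4\Lambda\ell\le C\omega(\ell).
\end{equation}

We will use path lifting in the following form. Let $\Phi$ be a local diffeomorphism from an open set $U\subset M$ to $\R^n$ or to $(\R/2\pi\mathbb Z)\times\R^{n-1}$. A \emph{section} over $Q\subset\R^n$ is a smooth map $\Psi:Q\to U$ such that $\Phi\circ\Psi$ is the identity, or the quotient map in the second case. Two sections over a connected set which agree at one point are equal. If $Q$ is convex, and all partial lifts from $q$ of the segments in $Q$ issuing from $\Phi(q)$ stay in a compact subset of $U$, then these lifts define a section over $Q$. In particular, suppose that $\Phi(q)=0$ and that $L^{-2}\hat g\le\Phi^*g_0\le L^2\hat g$ on $\hat B_r(q)\Subset M$. Then there is a section
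\begin{equation}\label{lift}
\Psi:D_{r/L}\to\hat B_r(q),\qquad \Psi(0)=q,\qquad\Psi(D_t)\supset\hat B_{t/L}(q)\quad(t\le r/L).
\end{equation}

We now describe the Legendre transform. Identify $\R^{n+1}$ isometrically with $\mathbb C\times\R^{n-1}$, and let $E_2,\dots,E_n$ be the basis of the second factor. Write $X=(\zeta,y)$ and $\nu=(\nu',\nu'')$. Where $\nu'\ne0$, put
\[
\theta=\arg\nu',\qquad\Phi=(\theta,y).
\]
Given a section of $\Phi$, we regard all quantities as functions of $(\theta,y)$ and define
\[
w=\re(\zeta e^{-i\theta}),\qquad\rho=w_{\theta\theta}+w,\qquad W=\sqrt{1+|D_yw|^2}.
\]
Thus $w$ and $\rho$ are the support function and the radius of curvature of the plane curve $\zeta(\cdot,y)$. The identity $\<dX,\nu\>=0$ gives
\begin{equation}\label{param}
X=\big((w+iw_\theta)e^{i\theta},\,y\big),\qquad\nu=W^{-1}(e^{i\theta},-D_yw).
\end{equation}
With $T=(ie^{i\theta},0)$ and $Y_j=(w_je^{i\theta},E_j)$, we have $X_\theta=\rho T$ and $X_j=Y_j+w_{\theta j}T$. In particular $\rho\ne0$ and $dV=|\rho|W\,d\theta\,dy$. Differentiating $\nu$, we find
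\begin{equation}\label{sff}
\<hT,T\>=\frac1{\rho W},\qquad\<hT,X_j\>=0,\qquad\<hX_j,X_k\>=-\frac{w_{jk}}W .
\end{equation}
Since $T\wedge X_j=T\wedge Y_j$, the Gauss equation yields
\begin{equation}\label{system}
w_{jk}+S_{jk}\,\rho=0,\qquad S_{jk}=W^2\<\Rm(T\wedge Y_j),T\wedge Y_k\>,\qquad 2\le j,k\le n.
\end{equation}
Observe that $W$, $T$ and $Y_j$ are smooth functions of $\nu$ alone.

We say that the coordinates and the sign of $\nu$ are \emph{adapted} to $q$ if at that point $X=0$, $\nu=(1,0)$, $e_1=(i,0)$, $e_j=E_j$ and $\kappa_1>0$. In this case, for $v=\sum v_je_j\in T_qM$,
\begin{equation}\label{dPhi}
d\Phi(v)=(\kappa_1v_1,v_2,\dots,v_n),\qquad\hat g(v,v)=\sum_j(1+\kappa_j^2)v_j^2 .
\end{equation}

\begin{lemma}\label{chart}
There are $\delta_0,c_0\in(0,1)$, depending only on $n,\lambda,\Lambda$, with the following property. Suppose that $r\le\delta_0$ and that $|\Pi-\Pi(q)|\le\delta_0$ on $\hat B_r(q)\Subset M$. Then in coordinates adapted to $q$ there is a section $\Psi:D_{c_0r}\to\hat B_r(q)$ with $\Psi(0)=q$, and:
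\begin{enumerate}
\item[(a)] $c\,g_0\le\Psi^*\hat g\le Cg_0$, and $\Psi(D_t)\supset\hat B_{c_0t}(q)$ for $t\le c_0r$;
\item[(b)] $w$, $Dw$ and $w_{\theta j}$ vanish at $0$, $|D^2w|\le C$, and $c\le\rho|h|\le C$;
\item[(c)] $S$ has modulus of continuity $C\omega$, and $S(0)=\operatorname{diag}(\kappa_1\kappa_j)_{j\ge2}$;
\item[(d)] each of $|D^2w(z)-D^2w(z')|$ and $|\Pi(\Psi(z))-\Pi(\Psi(z'))|$ is at most $C$ times the other plus $C|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi=F(X,\nu)$ for a fixed smooth map $F$ whose differential depends only on $\nu$. By \eqref{dPhi} and Lemma \ref{alg}, $dF|_\Pi$ and its inverse are bounded at $q$. On $\hat B_r(q)$ both $\nu$ and $\Pi$ change by at most $\delta_0$, so the bounds persist if $\delta_0$ is small. Now \eqref{lift} gives $\Psi$ and (a).

By \eqref{param}, $(X,\nu)$ and $(\theta,y,w,Dw)$ are smooth functions of each other. The differential of $(X,\nu)\circ\Psi$ is $(dF|_\Pi)^{-1}$, and its image is $\Pi$. This proves $|D^2w|\le C$ and (d).

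At $0$ we have $X_j=E_j$ and $\rho=1/\kappa_1$ by \eqref{dPhi}. Together with \eqref{param}, this gives the values at $0$ in (b) and (c), and it shows that $\rho>0$. By \eqref{sff}, \eqref{vol} and (a), $1\le|h|\rho W\le C$. The modulus in (c) follows from \eqref{modhat}, \eqref{system} and (a).
\end{proof}

\section{Immersed Hypersurfaces}

Put $d(q)=\sup\{a:B_a(q)\Subset M\}$. Where $|h|^2>\Lambda$ we have $|\kappa_1|>|\kappa_2|$, so $\kappa_1$ and the plane $P=\operatorname{span}\{e_1,\nu\}$ are well defined and continuous. For tangent vectors $v$,
\begin{equation}\label{Pv}
|Pv|\le|v|_{\hat g}/|h| .
\end{equation}
The aim of this section is the following Harnack inequality.

\begin{theorem}\label{thm4}
For $a>0$ there are $r_0\in(0,a/2)$ and $C_0$, depending only on $a,n,\lambda,\Lambda,\omega$, such that the following hold whenever $d(q)\ge a$.
\begin{enumerate}
\item[(a)] $C_0^{-1}|h(q)|\le|h|\le C_0|h(q)|$ on $\hat B_{r_0}(q)$, and $\hat V(\hat B_{r_0/2}(q))\ge C_0^{-1}$.
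\item[(b)] For each $\delta>0$ there is $K=K(\delta,a,n,\lambda,\Lambda,\omega)$ such that $|h(q)|\ge K$ implies $|P-P(q)|\le\delta$ on $\hat B_{r_0}(q)$.
\end{enumerate}
\end{theorem}

We first show that Lemma \ref{chart} applies at a definite scale.

\begin{prop}\label{cont}
For $a,\delta>0$ there is $r=r(\delta,a,n,\lambda,\Lambda,\omega)>0$ such that $|\Pi-\Pi(q)|\le\delta$ on $\hat B_r(q)$ whenever $d(q)\ge a$.
\end{prop}

\begin{proof}
We may assume $\delta\le\delta_0$. Let $r(q)$ be the largest $r\le\delta_0$ such that $|\Pi-\Pi(q)|\le\delta$ on $\hat B_r(q)$. On each hypersurface this function has a positive lower bound on compact sets.

If the proposition fails, there are hypersurfaces $M_k$ and points $p_k$ with $d(p_k)\ge a$ and $r(p_k)\le k^{-2}$. Starting at $p_k$, move from the current point $q$ to a point of $\hat B_{kr(q)}(q)$ where $r<r(q)/2$, as long as there is one. The total displacement is at most $2/k$, so for large $k$ the process stays in a compact set and stops. We obtain $q_k$ such that
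\[
r_k:=r(q_k)\le k^{-2},\qquad r\ge r_k/2\ \text{ and }\ d\ge a/2\quad\text{on }U_k:=\hat B_{kr_k}(q_k).
\]
By the definition of $r_k$, there is $q_k'\in\hat B_{2r_k}(q_k)$ with
\begin{equation}\label{gap}
|\Pi(q_k')-\Pi(q_k)|>\delta .
\end{equation}

After rigid motions, $X(q_k)=0$ and $\nu(q_k)=\nu_0$ is fixed. Put $V=\nu_0^\perp$. By \eqref{modhat}, along a subsequence $\nu\to\nu_0$ and $\Rm\to\Rm_0$ uniformly on $U_k$, where $\Rm_0$ acts on $\wedge^2V$ and satisfies \eqref{ell}. Identify the tangent spaces of $U_k$ with $V$ by rotations tending to the identity. Then Lemma \ref{limits} applies to $h(x_k)$ for every choice of $x_k\in U_k$, so its conclusions hold uniformly on $U_k$. There are two cases.

\medskip
\noindent\textit{Case 1}: $\Rm_0$ has rank at least two.

The distance from $\Pi$ to a fixed finite set tends to zero uniformly on $U_k$. As $U_k$ is connected, the oscillation of $\Pi$ on $U_k$ tends to zero. This contradicts \eqref{gap}.

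\medskip
\noindent\textit{Case 2}: $\Rm_0$ has rank one, with nonzero eigenvalue $b^2$.

For large $k$, $\tr h$ does not vanish on $U_k$. Reversing $\nu$ changes $\Pi$ by a fixed isometry, so we may assume $\tr h>0$ on $U_k$.

Apply Lemma \ref{chart} at any $q\in U_k$ with radius $r_k/2$. For large $k$ the function $\sigma=\tr S$ lies in $[b^2/2,2b^2]$ on the chart, by Lemma \ref{limits}(b) and Lemma \ref{chart}(c). The trace of \eqref{system} is
\[
\sigma w_{\theta\theta}+\Delta_yw=-\sigma w .
\]
So Lemma \ref{schauder} applies to $s^{-2}w(sz)$, where $s=c_0r_k/2$. By Lemma \ref{chart}(a) and (d), there is a modulus of continuity $\tilde\omega$, independent of $k$, such that
\begin{equation}\label{equi}
|\Pi-\Pi(q)|\le\tilde\omega(t)\quad\text{on }\hat B_{tr_k}(q),\qquad q\in U_k,\quad0<t\le c .
\end{equation}

Let $\pi_V$ be the projection onto $V$, and consider $\Theta_k=\pi_V(bX+\nu):U_k\to V$. Since $d\Theta_k=\pi_V(b+h)$ and $h\ge-b/2$, the metrics $\Theta_k^*g_0$ and $\hat g$ are uniformly equivalent. By \eqref{lift}, $\Theta_k$ has a section $\Xi_k$ over the ball of radius $ckr_k$ with $\Xi_k(0)=q_k$. Moreover $q_k'=\Xi_k(r_kz_k)$ with $|z_k|\le C$. Define
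\[
f_k(z)=r_k^{-1}\pi_VX(\Xi_k(r_kz)),\qquad|z|<ck .
\]
Then $Df_k=\pi_V(b+h)^{-1}(\pi_V|_{TM})^{-1}$.

The linear map $(v,v')\mapsto\pi_V(bv+v')$ from $\Pi$ to $V$ has a bounded inverse, and $Df_k$ is $\pi_V$ applied to the first component of that inverse. So by \eqref{equi} the $Df_k$ are bounded and equicontinuous. Along a subsequence, $f_k\to f$ in $C^1_{\rm loc}(V)$. The limit $Df$ is bounded and symmetric, and its trace is the constant $(n-1)/b$ by Lemma \ref{limits}(b). Hence $f$ is harmonic, and $Df$ is constant by Liouville's theorem.

Finally, the distance between $\Pi$ and the plane $\{(Df_k\xi,\ \xi-bDf_k\xi):\xi\in V\}$ tends to zero uniformly. So $\Pi(q_k)$ and $\Pi(q_k')$ have the same limit, which contradicts \eqref{gap}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm4}.}
In this proof the constants may depend on $a$. By Proposition \ref{cont}, Lemma \ref{chart} applies at $q$ with a radius $r<a/2$ depending only on $a,n,\lambda,\Lambda,\omega$. Apply $\partial_\theta^2+1$ to \eqref{system}, and also use $\partial_l^2w_{mm}=\partial_l\partial_mw_{lm}$. With no summation, we get
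\begin{align*}
\mathcal E_j&:=\partial_j^2\rho+(\partial_\theta^2+1)(S_{jj}\rho)=0,\\
\mathcal F_{lm}&:=\partial_l^2(S_{mm}\rho)-\partial_l\partial_m(S_{lm}\rho)=0 .
\end{align*}
A linear combination of these equations with bounded constant weights has the form $\partial_\alpha\partial_\beta(a^{\alpha\beta}\rho)+a^0\rho=0$. Its coefficients are bounded and have modulus $C\omega$, and $(a^{\alpha\beta}(0))$ is diagonal because $S(0)$ is. We choose the weights so that the diagonal entries are positive. After relabeling $y_2,\dots,y_n$, Lemma \ref{alg} leaves two cases.

\medskip
\noindent\textit{Case 1}: $S_{22}(0)\ge\lambda$.

Take $\mathcal E_2+t\sum_{j\ge3}\mathcal E_j$ with $t=\lambda/(2n\Lambda)$. At $0$ we have $a^{\theta\theta}\ge\lambda/2$, $a^{22}=1$, and $a^{jj}=t$ for $j\ge3$.

\medskip
\noindent\textit{Case 2}: $S_{22}(0)\le-\lambda$ and $S_{33}(0)\le-\lambda$.

Take $-\mathcal E_2-\frac2\lambda\big(\mathcal F_{23}+\sum_{l\ge3}\mathcal F_{l2}\big)$. At $0$ we have
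\[
a^{\theta\theta}=-S_{22}\ge\lambda,\qquad a^{22}=-1-\tfrac2\lambda S_{33}\ge1,\qquad a^{ll}=-\tfrac2\lambda S_{22}\ge2\quad(l\ge3).
\]

\medskip
In both cases the equation is uniformly elliptic on a ball of definite size. Lemma \ref{harnack} gives $C^{-1}\rho(0)\le\rho\le C\rho(0)$ on some $D_{r'}$ with $c\le r'<c_0r$. By Lemma \ref{chart}(a) and (b), assertion (a) holds with $r_0=c_0r'$.

To prove (b), take any sequence of hypersurfaces and points $q_k$ with $d(q_k)\ge a$ and $|h(q_k)|\to\infty$, and let $w^k$ be the corresponding functions. By Proposition \ref{cont} with $a/2$ in place of $a$, and by Lemma \ref{chart}(d), the $D^2w^k$ are bounded and equicontinuous. Along a subsequence, $w^k\to w$ in $C^2(\overline D_{r'})$.

Since $\rho^k\to0$ uniformly, \eqref{system} gives $w_{\theta\theta}+w=0$ and $D_y^2w=0$. Thus $w=\ell_1(y)\cos\theta+\ell_2(y)\sin\theta$ with $\ell_1,\ell_2$ affine. As $w$, $Dw$ and $w_{\theta j}$ vanish at $0$, we get $w=0$. Hence $X_j\to E_j$ uniformly on $D_{r'}$, while $PX_j\to0$ by \eqref{Pv}. So $P$ converges uniformly to the plane $\mathbb C\times\{0\}=P(q_k)$. This proves (b). \qed

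\medskip
\noindent
{\it Proof of Theorem \ref{thm2}(a).}
Use Theorem \ref{thm4} with $a=\frac12$. Choose a maximal set of points of $B_{1/2}(p)$ with mutual $\hat g$-distances at least $r_0$. The $\hat g$-balls of radius $r_0/2$ about them are disjoint and lie in $B_1(p)$. By \eqref{vol}, their number $N$ is at most $C\mathcal T$. The $\hat g$-balls of radius $r_0$ cover the connected set $B_{1/2}(p)$. Therefore
\[
\sup_{B_{1/2}(p)}|h|\le C_0^{2N}\inf_{B_{1/2}(p)}|h|\le\frac{e^{C\mathcal T}\,\mathcal T}{|B_{1/2}(p)|}.
\]
The Bishop--Gromov inequality gives $|B_1(p)|\le C|B_{1/2}(p)|$, and the estimate follows. \qed

\section{Embedded Hypersurfaces}

In this section we show that an embedded hypersurface with a point of large curvature either closes up into a thin tube or winds into a scroll. The two alternatives give the following theorem.

\begin{theorem}\label{thm5}
There is $K=K(n,\lambda,\Lambda,\omega)$ with the following property. If $X$ is injective, $B_1(p)\Subset M$ and $|h(p)|\ge K$, then one of the following holds:
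\begin{enumerate}
\item[(i)] $|B_1(p)|\le C/|h(p)|$ and $\mathcal T\ge c$;
\item[(ii)] $\mathcal T\ge c|h(p)|$, and $X$ is not proper over the unit ball centered at $X(p)$.
\end{enumerate}
\end{theorem}

Apply Theorem \ref{thm4} with $a=\frac18$ a bounded number of times. We obtain a constant $C_1$ and a nonincreasing function $\eta(K)\ge1/K$, with $\eta(K)\to0$ as $K\to\infty$, such that the following holds when $\kappa_1(q)$ is large and positive. Along every curve from $q$ in $\{d\ge\frac18\}$ of $\hat g$-length at most $14$,
\begin{equation}\label{chain}
C_1^{-1}\le\kappa_1/\kappa_1(q)\le C_1,\qquad|P-P(q)|\le\eta(\kappa_1(q)).
\end{equation}

Consider any isometric identification $\R^{n+1}=\mathbb C\times\R^{n-1}$, and put $P_0=\mathbb C\times\{0\}$. We call $q$ a \emph{tube point} if
\[
\kappa_1(q)\ge K_1\quad\text{and}\quad|P(q)-P_0|\le\delta_1,
\]
where $K_1$ and $\delta_1$ are fixed in the next lemma. Let $r_1=1/(100n)$ and $I=[-r_1,r_1]^{n-1}$.

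\begin{lemma}\label{tube}
There are positive $\delta_1$, $K_1$ and $m\le\frac1{100}$, depending only on $n,\lambda,\Lambda,\omega$, such that the following hold. Let $q$ be a tube point with $d(q)\ge\frac14$ and $\Phi(q)=(\theta_0,y_0)$. Put $Q=[\theta_0-2\pi,\theta_0+2\pi]\times(y_0+I)$ and $\eta=\eta(\kappa_1(q))$.
\begin{enumerate}
\item[(a)] There is a section $\Psi:Q\to B_{1/8}(q)$ with $\Psi(\theta_0,y_0)=q$. On $Q$,
\[
c\le\rho\,\kappa_1(q)\le C,\quad|P-P(q)|\le\eta,\quad|\zeta-\zeta(q)|\le C(|P(q)-P_0|+\eta).
\]
\item[(b)] Suppose $w\le m$ on $[\theta_0-\pi,\theta_0+\pi]\times Z$, where $Z\subset y_0+I$ has measure at least $|I|/2$. Then $|\zeta(\theta_0,y)|\le m$ for $y\in Z$, and every point of $\Psi(Q)$ is a tube point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\{\kappa_1>K_0,\ |P-P_0|<2\delta_1\}$. At a point of $G$, our coordinates differ from adapted ones by isometries of the two factors and a rotation within $C\delta_1$ of the identity. By \eqref{dPhi} and Lemma \ref{alg}, we can fix $K_0$ large and $\delta_1$ small so that on $G$
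\[
\tfrac14\hat g\le\Phi^*g_0\le4\hat g,\qquad W\le2,\qquad\tfrac12\kappa_1\le\<hT,T\>\le\kappa_1 .
\]
For the last inequality we used that the unit tangent vector $T$ lies in $P_0$, and so is close to $\pm e_1$. By \eqref{sff}, $\frac12\le\rho\kappa_1\le2$ on $G$.

(a) Lift a segment of $Q$ issuing from its center. While the lift stays in $G\cap B_{1/8}(q)$, its $\hat g$-length is less than $14$, so \eqref{chain} holds along it. Since $|X_\theta|=\rho$, its $g$-length is at most $4\pi C_1/K_1+\frac1{50}$. For large $K_1$ the lift therefore stays in the compact set
\[
\overline{B_{1/10}(q)}\cap\{\kappa_1\ge2K_0,\ |P-P_0|\le\tfrac32\delta_1\}\subset G\cap B_{1/8}(q).
\]
This gives $\Psi$ and the first two estimates. The third follows by integrating the inequality $|P_0v|\le(|P-P_0|+1/\kappa_1)|v|_{\hat g}$, which comes from \eqref{Pv}.

(b) Since $w_{\theta\theta}+w=\rho>0$, for $|t|\le\pi$ we have
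\[
w(\theta_0+t,y)-\re\big(\zeta(\theta_0,y)e^{-i(\theta_0+t)}\big)=\int_0^t\rho(\theta_0+s,y)\sin(t-s)\,ds\ge0 .
\]
Hence $|\zeta(\theta_0,y)|\le m$ for $y\in Z$. For $t=\pi$ the identity reads
\begin{equation}\label{width}
w(\theta_0,y)+w(\theta_0+\pi,y)=\int_0^\pi\rho(\theta_0+s,y)\sin s\,ds .
\end{equation}
So $\min_Q\rho\le m$, and $\kappa_1\ge c/m$ on $\Psi(Q)$ by \eqref{chain}.

By \eqref{Pv} and \eqref{chain}, $|P(q)v|\le C\eta|v|_{\hat g}$ for vectors $v$ tangent to $M$ along $\Psi(Q)$. Integrating this, and using the bound for $\zeta$, we get
\[
|P(q)(0,y-y')|\le C\eta+2m\qquad(y,y'\in Z).
\]
Let $(e',e'')$ be a unit vector in $P(q)$ with $e''\neq0$. Then $Z$ lies in a slab of width $(C\eta+2m)/|e''|$. As $|Z|\ge|I|/2$, this forces $|e''|\le C(\eta+m)$. Consequently $|P-P_0|\le C(\eta(K_1)+m)$ on $\Psi(Q)$.

The constants $c$ and $C$ do not depend on $K_1$ or $m$. We fix $K_1$ so large that also $C\eta(K_1)\le\delta_1/2$, and then $m$ so small that $Cm\le\delta_1/2$ and $c/m\ge K_1$.
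\end{proof}

Embeddedness enters through an elementary fact about plane curves.

\begin{lemma}\label{spiral}
Suppose that $w''+w>0$ on $[-\pi,\theta_1+\pi]$, where $\theta_1\ge0$, and that the curve $\zeta=(w+iw')e^{i\theta}$ is injective there. If $w(\pi)\le w(-\pi)$, then $w(\theta+\pi)\le w(\theta-\pi)$ for $0\le\theta\le\theta_1$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi(\theta)=w(\theta+\pi)-w(\theta-\pi)$ has negative derivative at each of its zeros. After a rotation, the zero is $\theta=0$. We have $\zeta'=i(w''+w)e^{i\theta}$ and $\zeta(\pm\pi)=-w(\pm\pi)-iw'(\pm\pi)$. So the arcs $\zeta([0,\pi])$ and $\zeta([-\pi,0])$ are graphs of functions $u_+$ and $u_-$ over the same real interval $[-w(\pi),w(0)]$. Since $\im\zeta'(0)>0$, we have $u_+>u_-$ just to the left of $w(0)$. By injectivity the strict inequality persists up to and including the left endpoint. There it reads $-w'(\pi)>-w'(-\pi)$, that is, $\phi'(0)<0$.
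\end{proof}

\noindent
{\it Proof of Theorem \ref{thm5}.}
Use coordinates adapted to $p$, and write $\kappa=\kappa_1(p)$. Put
\[
Q_k=[2\pi(k-1),2\pi(k+1)]\times I,\qquad\Omega_k=Q_0\cup\dots\cup Q_k .
\]
If $K$ is large, Lemma \ref{tube}(a) gives a section $\Psi$ over $Q_0$ with $|w|\le|\zeta|\le m$. By \eqref{sff}, every section satisfies
\begin{equation}\label{area}
|h|\,dV\ge d\theta\,dy .
\end{equation}

\medskip
\noindent\textit{Case 1}: $\Psi$ is $2\pi$-periodic in $\theta$ on $Q_0$.

The set $\Psi(Q_0)$ is compact, and by periodicity its boundary points in $M$ have $y\in\partial I$. So it contains $B_{r_1}(p)$. By the Bishop--Gromov inequality,
\[
|B_1(p)|\le C|B_{r_1}(p)|\le C\int_{Q_0}\rho W\,d\theta\,dy\le C/\kappa .
\]
Since $\Psi$ is injective on $[0,2\pi)\times I$, \eqref{area} gives $\mathcal T\ge2\pi|I|$. Thus (i) holds.

\medskip
\noindent\textit{Case 2}: $\Psi$ is not $2\pi$-periodic on $Q_0$.

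We first show that any extension of $\Psi$ to a section over $\Omega_k$ is injective. Two distinct points with the same image differ by $(2\pi l,0)$ for an integer $l\ge1$. By the uniqueness of sections, $\Psi$ then has period $2\pi l$. For the least such $l$, the injectivity of $X$ shows that one period of $\zeta(\cdot,0)$ is a simple closed regular curve. Its turning number is $l$. So $l=1$, which is excluded.

Replacing $\zeta$ by $\bar\zeta$ if necessary, we may assume that
\[
Z=\{y\in I:w(\pi,y)\le w(-\pi,y)\}
\]
has measure at least $|I|/2$. Write $q_j=\Psi(2\pi j,0)$. Suppose that $\Psi$ has been extended to $\Omega_k$, and that $q_0,\dots,q_k$ are tube points with $d\ge\frac14$. By Lemma \ref{spiral},
\begin{equation}\label{inward}
w(\theta+2\pi,y)\le w(\theta,y)\qquad(-\pi\le\theta\le2\pi k,\ y\in Z).
\end{equation}
So $w\le m$ on $[2\pi k-\pi,2\pi k+\pi]\times Z$, and $q_{k+1}$ is a tube point by Lemma \ref{tube}(b). If $d(q_{k+1})\ge\frac14$, then Lemma \ref{tube}(a) and the uniqueness of sections extend $\Psi$ to $\Omega_{k+1}$.

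By \eqref{width} and \eqref{inward}, $\min_{Q_k}\rho\le\max_{Q_0}\rho$. Hence $\rho\le C/\kappa$ on $Q_k$, with $C$ independent of $k$, and $\operatorname{dist}_g(q_k,q_{k+1})\le C/\kappa$. It follows that $q_k\in B_{1/2}(p)$, and that the construction continues, for all $k\le c\kappa$. For these $k$ we have $\Psi(\Omega_k)\subset B_1(p)$. By injectivity and \eqref{area}, $\mathcal T\ge c\kappa$.

Suppose finally that $X$ is proper over the unit ball. Then $d(q)\ge1-|X(q)|$. By Lemma \ref{tube}, $\Psi(Q_k)$ has diameter at most $\frac14$ and contains a point where $|X|\le m+\frac1{100}$. So $|X|\le\frac12$ on $\Psi(Q_k)$, and the construction never stops. By injectivity and \eqref{area}, $|h|$ has infinite integral over the compact set $\{|X|\le\frac12\}$. This is impossible, so (ii) holds. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{thm2}(b) and (c).}
We have $|B_1(p)|\le C$ by Bishop's inequality and $\mathcal T\ge\sqrt\lambda\,|B_1(p)|$ by Lemma \ref{alg}. So both estimates hold if $|h(p)|\le K$. Otherwise apply Theorem \ref{thm5}. Alternative (i) implies both (b) and (c). Alternative (ii) implies (b), and it does not occur under the hypothesis of (c). \qed

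\medskip

For a graph we continue the tube along its axis instead.

\medskip
\noindent
{\it Proof of Theorem \ref{thm1}.}
By scaling we may take $r=1$. Points over $D_{3/4}$ then have $d\ge\frac14$. Let $p$ lie over $D_{1/2}$. Choose $\nu$ so that $\kappa_1(p)>0$, and let $E$ be the vertical unit vector with $\<\nu,E\>>0$ on $M$. We suppose that $\kappa_1(p)$ is large, so that $\eta=\eta(\kappa_1(p))$ is small, and derive a contradiction.

First apply Lemma \ref{tube}(a) in coordinates adapted to $p$. Since $|P-P_0|\le\eta$, we have $|\nu-(e^{i\theta},0)|\le2\eta$ for all $\theta\in[-2\pi,2\pi]$. As $\<\nu,E\>>0$, it follows that $|P(p)E|\le2\eta$. So we can choose new coordinates in which
\[
X(p)=0,\qquad\theta(p)=0,\qquad E_2=E,\qquad|P(p)-P_0|\le C\eta .
\]
For small $\eta$, $p$ is a tube point in these coordinates. This time put
\[
Q_k=[-2\pi,2\pi]\times(kr_1E_2+I).
\]
Lemma \ref{tube}(a) gives a section $\Psi$ over $Q_0$ with $|w|\le|\zeta|\le C\eta\le m$.

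Suppose that $\Psi$ has been extended to $Q_0\cup\dots\cup Q_k$, and that $q_k=\Psi(0,kr_1E_2)$ is a tube point over $D_{3/4}$. By \eqref{param},
\[
w_2=-W\<\nu,E\><0 .
\]
Hence $w\le m$ on $Q_k$. By Lemma \ref{tube}(b), $q_{k+1}$ is a tube point and $|\zeta(q_{k+1})|\le m$. The horizontal distance from $p$ to $q_{k+1}$ is $|\zeta(q_{k+1})|$, so $q_{k+1}$ lies over $D_{3/4}$. Then Lemma \ref{tube}(a) extends $\Psi$ to $Q_{k+1}$.

We obtain points $q_k$ over $D_{3/4}$ with $\<X(q_k),E\>=kr_1$ for all $k$. But the function defining the graph is bounded on $\overline D_{3/4}$. This contradiction bounds $\kappa_1(p)$ in terms of $n,\lambda,\Lambda,\omega$. \qed

\section{Examples}

We now prove Theorem \ref{thm3}. Taking products with $\R^{n-2}$, we may assume $n=2$. Every smooth $w(\theta,y)$ with $\rho>0$ defines an immersion by \eqref{param}. Its metric and Gauss curvature are
\begin{equation}\label{ex}
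g=(\rho\,d\theta+w_{\theta y}\,dy)^2+W^2dy^2,\qquad\mathcal K=-\frac{w_{yy}}{\rho W^4}.
\end{equation}
If $w$ is bounded in $C^2$, then $|h|\asymp1/\rho$, as in the proof of Lemma \ref{chart}.

Suppose in addition that $w$ is even in $\theta$ and that $\rho\ge c\theta^2$ on a fixed small square about $0$. Then $x=\im\zeta$ vanishes at $\theta=0$, and $x_\theta=\rho\cos\theta$. So the surface contains a graph over a fixed disc about $0$ in the $(x,y)$-plane. This graph is bounded in $C^1$, because $\<\nu,(1,0)\>=W^{-1}\cos\theta\ge c$.

\medskip
\noindent
{\it Proof of Theorem \ref{thm3}(a).}
For $\mathcal K=0$ take the graphs of $\sqrt{x^2+\epsilon^2}$. For $\mathcal K<0$ we may scale to $\mathcal K=-1$. By the Cauchy--Kovalevskaya theorem, the problem
\begin{gather*}
w_{yy}=(1+w_y^2)^2(w_{\theta\theta}+w),\\
w(\theta,0)=\epsilon+\theta^2-2+2\cos\theta,\qquad w_y(\theta,0)=0
\end{gather*}
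has a unique analytic solution near $(\theta,y,\epsilon)=0$. It is even in $\theta$ and in $y$. On $y=0$ we have $\rho=\epsilon+\theta^2$, $\rho_y=0$ and $\rho_{yy}=2+\epsilon+\theta^2$. So for small $\epsilon>0$, $\rho\ge\epsilon+\theta^2$ on a square independent of $\epsilon$. The resulting graphs have $\mathcal K=-1$ and $|h(0)|\ge1/\epsilon$. \qed

\medskip

The next construction is in the spirit of Wang's examples \cite{W} for the Monge--Amp\`ere equation.

\medskip
\noindent
{\it Proof of Theorem \ref{thm3}(b).}
Let $a_k=c\,\omega(4^{-k})$ with $c$ small, so that $\sum a_k=\infty$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $s=\sqrt{\theta^2+y^2}<\frac12$ put
\[
f=\exp\Big(-\sum_{k=2}^Na_k\chi(2^ks)\Big),\qquad w=\tfrac12(\theta^2-y^2)f .
\]
We may assume $a_k\le\log2$, so that $s\le f\le1$. On $A_k=\{2^{-k-1}\le s\le2^{-k}\}$ we have $|D^jf|\le Ca_k2^{jk}f$ for $1\le j\le3$. Thus $|D^2w|\le Cf$, and
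\[
w_{\theta\theta}=(1+\alpha)f,\qquad w_{yy}=-(1+\beta)f,\qquad\alpha=\sum\alpha_k,\quad\beta=\sum\beta_k .
\]
Here $\alpha_k$ and $\beta_k$ are smooth, supported in $A_k$ and bounded by $Ca_k$, and their gradients are bounded by $Ca_k2^k$. Hence $\rho\asymp f\ge s$, and
\[
\mathcal K=\frac{1+\beta}{\big(1+\alpha+\frac12(\theta^2-y^2)\big)(1+w_y^2)^2}\asymp1 .
\]

By \eqref{ex}, $g\ge C^{-1}f^2g_0$. So $\theta^2-y^2$ and $w_y$ are uniformly Lipschitz with respect to $g$. Along a curve of $g$-length $\ell$, the functions $\alpha_k$ and $\beta_k$ change by at most
\[
Ca_k\min\{1,4^k\ell\}\le C\omega(\ell),
\]
by the concavity of $\omega$. At each point at most one index $k$ contributes to $\alpha$ and $\beta$. So $\mathcal K$ has modulus $C\omega$, with $C$ independent of $N$. After a fixed large dilation, \eqref{ell} and \eqref{mod} hold with the given $\omega$. On the other hand, $|h(0)|\asymp1/f(0)\to\infty$ as $N\to\infty$. \qed

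\medskip

The first family below is modeled on the known example for the exponential Hessian bound for $\det D^2u=1$; see \cite{WY}. The third is a variant of the classical spindle.

\medskip
\noindent
{\it Proof of Theorem \ref{thm3}(c).}
Let $|y|<1$, and let $p$ be the point $\theta=y=0$.

For the first family take $w=\epsilon\cosh\theta\cos y$, with $t=\epsilon\sinh\theta\in(-1,1)$. Then $\rho=2w$ and
\[
g=(2\cos y\,dt-t\sin y\,dy)^2+\big(1+(t^2+\epsilon^2)\sin^2y\big)dy^2 .
\]
For the second take $w=\epsilon e^{\epsilon\theta}\cos y$, with $t=e^{\epsilon\theta}\in(\frac12,2)$. Then $\rho=(1+\epsilon^2)w$ and
\[
g=\big((1+\epsilon^2)\cos y\,dt-\epsilon^2t\sin y\,dy\big)^2+(1+\epsilon^2t^2\sin^2y)\,dy^2 .
\]
This surface is embedded, since its slices are arcs of logarithmic spirals. For the third take $w=\epsilon\cos y$, with $t=\epsilon\theta\in\R/2\pi\epsilon\mathbb Z$. This is an embedded surface of revolution, with $\rho=w$ and
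\[
g=\cos^2y\,dt^2+(1+\epsilon^2\sin^2y)\,dy^2 .
\]

In each family $|h(p)|\asymp1/\epsilon$ and $\mathcal K=w/(\rho W^4)\ge c$. In the coordinates $(t,y)$, the metric and its inverse are bounded together with all their derivatives, uniformly in $\epsilon$. So after a fixed dilation, \eqref{ell}--\eqref{dini} hold with fixed data, $B_1(p)\Subset M$, and the third surface is proper over the unit ball centered at $X(p)$.

The formulas for $g$ show that $|B_1(p)|$ is of order $1$, $1$ and $\epsilon$ respectively. Finally, $|h|\,dV\asymp d\theta\,dy$. In the first family $\theta$ ranges over an interval of length $2\operatorname{arsinh}(1/\epsilon)$, so $\mathcal T\le C\log(1/\epsilon)$. In the second $|h|\asymp1/\epsilon$ everywhere, so $\mathcal T\asymp1/\epsilon$. \qed

\end{document}
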